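\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pls}{\mathscr{P}^{\infty}}
\newcommand{\coA}{{\mathit{co}\mathscr{A}}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Mat}{Mat}

\title{The Phase Limit Set via Chow Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The phase limit set of a subvariety of a complex torus consists of the limiting arguments
of its points at infinity. Nisse and Sottile identified it with the union of the coamoebae
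of the initial varieties. We give a short proof of their theorem by factoring a restriction
of the Chow form, with no use of tropical geometry, toric varieties, Gr\"obner bases, or
flat families.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Keeping only the arguments of the coordinates of points on a subvariety
$X\subset(\C^*)^n$ gives its \emph{coamoeba} $\coA(X)$. This notion, due to Passare, is the
angular counterpart of the amoeba of Gelfand, Kapranov, and Zelevinsky~\cite{GKZ}. An amoeba
is closed, and its directions at infinity form a polyhedral complex, by work of
Bergman~\cite{Berg} and of Bieri and Groves~\cite{BiGr}. A coamoeba need not be closed,
since the arguments of a sequence may converge while the sequence leaves every compact set.
Nisse and Sottile~\cite{NS} named the set of such limits the \emph{phase limit set}
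$\pls(X)$ and expressed it through the initial varieties $\ini_wX$.

\begin{theorem}[Nisse and Sottile]\label{T:main}
Every subvariety $X\subset(\C^*)^n$ satisfies
\[
  \overline{\coA(X)}\ =\ \coA(X)\cup\pls(X)
  \qquad\text{and}\qquad
  \pls(X)\ =\ \bigcup_{w\in\R^n\setminus\{0\}}\coA(\ini_wX)\,.
\]
Finitely many integer vectors $w$ suffice in this union.
\end{theorem}

The case of complete intersections is due to Johansson~\cite{Joh}. The only general proof
that we know in the literature is the original one, which later work quotes~\cite{NS15,NS24}.
For one inclusion it realizes $\ini_wX$ as the special fiber of a flat family and passes to
a curve in that family. For the other it uses the fundamental theorem of tropical geometry,
a fan on whose cones the initial ideals are constant, the toric variety of this fan,
Tevelev's theorem~\cite{Tev} that the closure of $X$ there is complete, and a description of
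the boundary strata of that closure.

We replace all of these with one lemma, whose proof factors a polynomial into linear factors
and takes their limits. From algebraic geometry we need only the Nullstellensatz and the
existence of the Chow form, which is a dimension count that we include. The lemma yields
finitely many equations for $X$ whose initial forms define both $\ini_wX$ and the limit of
the translates $t^{-w}X$, for every real $w$. Both inclusions and the finiteness of the
union then follow by comparing the sizes of monomials.

The Chow form, the equations derived from it, and its factorization along a linear section
are classical~\cite{CvdW}. The work closest to our method is that of Kapranov, Sturmfels,
and Zelevinsky~\cite{KSZ}, who related initial forms of the Chow form to initial
degenerations. Fink~\cite{Fink} and Katz~\cite{Katz} applied that relation to tropical
varieties. We borrow this point of view, but assume none of those results. Splitting a
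sequence of logarithms into a convergent part and a part that escapes within a cone is a
device also found in the study of limits of toric varieties by Postinghel, Sottile, and
Villamizar~\cite{PSV}. Our contribution is the direct argument leading from these ideas to
Theorem~\ref{T:main}.

Section~\ref{S:defs} fixes notation and constructs the equations, and Section~\ref{S:line}
computes them for a line. The proof of Theorem~\ref{T:main}, which does not depend on that
example, occupies Section~\ref{S:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coamoebae, initial ideals and Chow forms}\label{S:defs}

Write $\T$ for $\C^*$ and $\U$ for the unit circle. The maps $\Log(x):=(\log|x_i|)_i$ and
$\arg(x):=(x_i/|x_i|)_i$ together give a homeomorphism $\T^n\to\R^n\times\U^n$. For $t>0$
and $w\in\R^n$, put $t^w:=(t^{w_1},\dotsc,t^{w_n})$. Coordinatewise multiplication by $t^w$
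adds $(\log t)w$ to $\Log$ and does not change $\arg$.

Let $X\subset\T^n$ be the zero set of an ideal $I\subset\C[x_1^{\pm1},\dotsc,x_n^{\pm1}]$,
which need not be prime or radical. Then $\coA(X):=\arg(X)$, and $\pls(X)$ is the set of
limits $\lim_k\arg(x_k)$, where $x_k\in X$ and $\|\Log(x_k)\|\to\infty$.

For a nonzero Laurent polynomial $f=\sum c_mx^m$ and $w\in\R^n$, let $w(f)$ be the least
value of $\langle m,w\rangle$ on the exponents of $f$. The terms attaining it sum to the
\emph{initial form} $\ini_wf$. Equivalently,
\begin{equation}\label{Eq:initial}
   \ini_wf(x)\ =\ \lim_{t\to0^+}t^{-w(f)}f(t^wx)\,.
\end{equation}
All our limits of polynomials are coefficientwise, with exponents in a fixed finite set, and
so they are locally uniform. By~\eqref{Eq:initial}, $\ini_w(fg)=\ini_wf\cdot\ini_wg$. The
initial forms of the nonzero elements of $I$ generate the \emph{initial ideal}, whose zero
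set in $\T^n$ is $\ini_wX$. Coamoebae depend only on points, so we ignore scheme structures.

Suppose for now that $X$ is irreducible of dimension $d$. Let $\overline{X}$ be its closure
in $\PP^n$ and let $Y\subset\C^{n+1}$ be the affine cone over $\overline X$. A point
$x\in\T^n$ lies in $X$ exactly when $(1,x)\in Y$. We regard points as column vectors, and
write $\Mat$ for the space of complex $(d{+}1)\times(n{+}1)$ matrices. By a \emph{Chow form}
of a cone $Y$ we mean a nonzero polynomial $R$ on $\Mat$ such that
\[
   R(A)=0\quad\Longleftrightarrow\quad Ay=0\ \text{ for some nonzero }y\in Y\,.
\]

\begin{proposition}[{\cite{CvdW}, \cite[Ch.~3]{GKZ}}]\label{P:Chow}
The cone $Y$ over $\overline X$ has a Chow form.
\end{proposition}

\begin{proof}
The pairs $([y],A)\in\overline{X}\times\Mat$ with $Ay=0$ form a vector bundle over
$\overline X$, which is irreducible of dimension $d+(d{+}1)n=\dim\Mat-1$. Its image in
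$\Mat$ is closed, as $\overline{X}$ is projective. The fiber over a matrix with $d$ general
rows and one zero row is finite and nonempty, so the image also has dimension $\dim\Mat-1$.
It is therefore the zero set of a single polynomial.
\end{proof}

The matrices annihilating $(1,x)$ are those of the block form $(-Bx\mid B)$, where $B$ is
any $(d{+}1)\times n$ matrix. Expand
\begin{equation}\label{Eq:Chow}
   R(-Bx\mid B)\ =\ \sum_\beta f_\beta(x)\,B^\beta
\end{equation}
in monomials $B^\beta$ in the entries of $B$, omitting zero terms. The polynomials
$f_\beta$ are the \emph{Chow equations} of $X$. They vanish on $X$, because for $x\in X$ the
left side is zero for all $B$.

For arbitrary $X$, with irreducible components $X_1,\dotsc,X_r$, set
\[
  \calF\ :=\ \{(f_1\dotsb f_r)^N \mid f_i\text{ is a Chow equation of }X_i\}\,.
\]
This is a finite set of polynomials vanishing on $X$. By the Nullstellensatz we may fix
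$N\geq1$ so that $\calF\subset I$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Chow equations of a line in space}\label{S:line}

Let $\zeta\in\C^3$ have distinct coordinates, put $\mathbf 1:=(1,1,1)$, and let
$\ell\subset\T^3$ be the line parametrized by $s\mapsto s\mathbf 1-\zeta$. Its cone is
spanned by $(0,\mathbf 1)$ and $(1,-\zeta)$, so we may take $R(A)$ to be the determinant of
the images of these vectors under $A$. The Cauchy--Binet formula gives
\[
   R(-Bx\mid B)\ =\ \sum_{i<j}\,(x_i-x_j+\zeta_i-\zeta_j)\,(B_{1i}B_{2j}-B_{1j}B_{2i})\,.
\]
Up to sign, the Chow equations are the three trinomials $x_i-x_j+\zeta_i-\zeta_j$. If
$w\neq0$, one of their initial forms is a monomial unless $w$ is a positive multiple of a
standard basis vector or of $-\mathbf 1$.

For $w=(1,0,0)$, the common zeroes of the initial forms are the points
$z=(\lambda,\zeta_1-\zeta_2,\zeta_1-\zeta_3)$ with $\lambda\in\T$. The point of $\ell$ with
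parameter $s=\zeta_1+t\lambda$ has the form $t^wz_t$, where $z_t\to z$ as $t\to0^+$. It goes
to infinity while its argument tends to $\arg(z)$. The other basis vectors are similar. For
$w=-\mathbf 1$ we have $z=\lambda\mathbf 1$ and take $s=\lambda/t$. Varying $\lambda$, we
obtain the four circles in $\pls(\ell)$ found in~\cite[\S3]{NS}. We will see that for every
variety, each common zero of the initial forms of the Chow equations can be approached in
this way.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Determination of the phase limit set}\label{S:proof}

Both inclusions in Theorem~\ref{T:main} come from the following description of initial
varieties.

\begin{proposition}\label{P:key}
For $w\in\R^n$ and $z\in\T^n$, the following are equivalent.
\begin{enumerate}
\item[(a)] $z\in\ini_wX$.
\item[(b)] $\ini_wf(z)=0$ for every $f\in\calF$.
\item[(c)] There are positive numbers $t_k\to0$ and points $z_k\to z$ with
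           $t_k^wz_k\in X$.
\end{enumerate}
\end{proposition}

\begin{remark}
For integer $w$, the implication (a)$\Rightarrow$(c) is obtained in~\cite[\S4.1]{NS} from a
flat family. A finite set for which (b)$\Rightarrow$(a) holds is usually obtained from a
universal Gr\"obner basis~\cite[Ch.~1]{St}. With Chow equations, the single implication
(b)$\Rightarrow$(c) does the work of both.
\end{remark}

We prove the proposition in Section~\ref{S:limits} and deduce the theorem in
Section~\ref{S:sequences}.

\subsection{Limits of translates}\label{S:limits}

Our lemma is a form of the classical principle that a projective variety depends
continuously on its Chow form.

\begin{lemma}\label{L:limit}
Let $Y_1,Y_2,\dotsc\subset\C^{n+1}$ be affine cones with Chow forms $R_1,R_2,\dotsc$ of
bounded degree on $\Mat$, converging to a polynomial $R_0\neq0$. Let $p\in\C^{n+1}$, and
suppose that $R_0$ vanishes on every matrix annihilating $p$. Then, after passing to a
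subsequence, there are $y_k\in Y_k$ with $y_k\to p$.
\end{lemma}

\begin{proof}
Fix $A$ with $R_0(A)\neq0$. Then $Ap\neq0$, and we may assume that $R_k(A)\neq0$ for all
$k$. For $k\geq0$, define a polynomial in a row vector $a=(a_0,\dotsc,a_n)$ by
\[
   P_k(a)\ :=\ R_k\bigl(A-(Ap)a\bigr)\big/R_k(A)\,.
\]
Let $k\geq1$. Then $P_k(a)=0$ exactly when $Ay=(ay)Ap$ for some nonzero $y\in Y_k$. Since
$R_k(A)\neq0$, such a vector has $Ay\neq0$, so $ay\neq0$ and we may rescale $y$ to make
$ay=1$. Thus the zero set of $P_k$ is the union of the hyperplanes $\{a\mid ay=1\}$, over
all $y\in Y_k$ with $Ay=Ap$. Each such $y$ gives a different linear factor $1-ay$ of $P_k$,
so there are finitely many. By the Nullstellensatz, $P_k$ has no other irreducible factors.
As $P_k(0)=1$,
\[
   P_k(a)\ =\ \prod_{j=1}^{\delta}(1-ay_{k,j})\,,\qquad\text{with } y_{k,j}\in Y_k\,,
\]
where factors may repeat. Passing to a subsequence, $\delta$ does not depend on $k$.

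Let $\mathbf e_i$ be the $i$th unit row vector. The $i$th coordinates of the $y_{k,j}$ are
the roots of the monic polynomial $s^\delta P_k(\mathbf e_i/s)$ in $s$. Its coefficients
converge as $k\to\infty$, so these roots are bounded. Along a further subsequence, each
$y_{k,j}$ therefore converges to a vector $p_j$, and $P_0(a)=\prod_j(1-ap_j)$.

Finally, if $ap=1$ then $A-(Ap)a$ annihilates $p$, and so $P_0(a)=0$. Hence $1-ap$ divides
$P_0$, which means that $p=p_j=\lim_k y_{k,j}$ for some $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
As $\calF\subset I$, (a) implies (b). If (c) holds and $0\neq f\in I$,
then~\eqref{Eq:initial} gives $\ini_wf(z)=\lim_kt_k^{-w(f)}f(t_k^wz_k)=0$, which is (a).

Assume (b). Since initial forms are multiplicative, $X$ has a component all of whose Chow
equations $f$ satisfy $\ini_wf(z)=0$. It suffices to prove (c) for this component, so let
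$X$ be irreducible, with cone $Y$ and Chow form $R$.

For $t>0$, let $Y_t$ be the cone of vectors $(y_0,y')\in\C\times\C^n$ with
$(y_0,t^wy')\in Y$. Let $B_t$ be obtained from a matrix $B$ by multiplying its $i$th column
by $t^{-w_i}$ for each $i$, so that $By'=B_t(t^wy')$. Then for any real number $c$,
\[
   R_t(v\mid B)\ :=\ t^c\,R(v\mid B_t)
\]
is a Chow form of $Y_t$. Each of its terms is a term of $R$ times a real power of $t$.
Choose $c$ so that the least of these exponents is zero. Then $R_t$ converges to a
polynomial $R_0\neq0$ as $t\to0^+$. By~\eqref{Eq:Chow}, there are real numbers $c_\beta$
with
\[
   R_t(-Bx\mid B)\ =\ t^c\,R\bigl(-B_t(t^wx)\mid B_t\bigr)
   \ =\ \sum_\beta t^{c_\beta}f_\beta(t^wx)\,B^\beta\,.
\]
The left side converges as a polynomial in $x$ and $B$, so each coefficient
$t^{c_\beta}f_\beta(t^wx)$ converges. By~\eqref{Eq:initial} this forces
$c_\beta\geq-w(f_\beta)$, and the limit is either $\ini_wf_\beta$ or $0$. Both vanish at
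$z$. Thus $R_0(-Bz\mid B)=0$ for all $B$, that is, $R_0$ vanishes on every matrix
annihilating $(1,z)$.

Lemma~\ref{L:limit}, applied along $t=1,\frac12,\frac13,\dotsc$, gives positive numbers
$t_k\to0$ and vectors in $Y_{t_k}$ converging to $(1,z)$. For large $k$ these have no zero
coordinate, and we may rescale them to $(1,z_k)\in Y_{t_k}$ with $z_k\to z$ in $\T^n$. Then
$t_k^wz_k\in X$, which is (c).
\end{proof}

\subsection{Arguments of unbounded sequences}\label{S:sequences}

Let $S\subset\Z^n$ be the finite set of differences $m-m'$, where $m$ and $m'$ are exponents
of the same polynomial in $\calF$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Both $\coA(X)$ and $\pls(X)$ lie in $\overline{\coA(X)}$. Conversely, let
$\theta=\lim_k\arg(x_k)$ with $x_k\in X$. If $\|\Log(x_k)\|\to\infty$, then
$\theta\in\pls(X)$. Otherwise a subsequence of the $x_k$ converges in $\T^n$, to a point of
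$X$ with argument $\theta$. This proves the first equality.

Let $w\neq0$ and $z\in\ini_wX$, and take $t_k$ and $z_k$ from
Proposition~\ref{P:key}(c). As in~\cite[\S4.1]{NS}, the points $t_k^wz_k\in X$ have
arguments $\arg(z_k)\to\arg(z)$, while their logarithms $(\log t_k)w+\Log(z_k)$ go to
infinity. Hence $\coA(\ini_wX)\subset\pls(X)$.

For the reverse inclusion, let $x_k\in X$ with $\arg(x_k)\to\theta$ and $\|u_k\|\to\infty$,
where $u_k:=\Log(x_k)$. Pass to a subsequence so that $\langle m,u_k\rangle$ has a limit in
$[-\infty,\infty]$ for every $m\in S$. Let $L\subset\R^n$ be the span of those $m\in S$ for
which the limit is finite. Then the orthogonal projections $b_k$ of the $u_k$ to $L$
converge. Set
\[
   w_k\ :=\ b_k-u_k\ \in\ L^\perp
   \qquad\text{and}\qquad
   z_k\ :=\ e^{w_k}x_k\,.
\]
Since $\Log(z_k)=b_k$ and $\arg(z_k)=\arg(x_k)$, the points $z_k$ converge to some
$z\in\T^n$ with $\arg(z)=\theta$.

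We have $\|w_k\|\to\infty$. For $m\in S$, the sequence $\langle m,w_k\rangle$ is identically
zero if $m\in L$, and otherwise it tends to $+\infty$ or to $-\infty$. Fix $w:=w_K$, with
$K$ so large that $w\neq0$ and each of these finitely many sequences has its eventual sign
at $k=K$. Let $f=\sum c_mx^m\in\calF$ and let $m'$ be an exponent of $\ini_wf$. If $m$ is
an exponent of $\ini_wf$, then $\langle m-m',w\rangle=0$, so $\langle m-m',w_k\rangle=0$ for
all $k$. If $m$ is any other exponent of $f$, then $\langle m-m',w\rangle>0$, so
$\langle m-m',w_k\rangle\to+\infty$. Therefore
\[
   0\ =\ e^{\langle m',w_k\rangle}f(x_k)
    \ =\ \sum_m c_m\,e^{-\langle m-m',w_k\rangle}z_k^m
    \ \longrightarrow\ \ini_wf(z)\,.
\]
By Proposition~\ref{P:key}, $z\in\ini_wX$. Thus $\theta\in\coA(\ini_wX)$, which proves the
second equality.

Lastly, Proposition~\ref{P:key}(b) shows that the set $\ini_wX$ depends only on the signs
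($+$, $0$, or $-$) of $\langle m,w\rangle$ for $m\in S$. There are finitely many patterns of
signs. The vectors with a given pattern form an open cone in a rational linear subspace, so
if they include a nonzero vector, they include a nonzero integer vector. One such vector for
each pattern suffices in the union.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
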